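\documentclass{amsart}
\usepackage{amssymb}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cF{{\mathcal F}} \def\cH{{\mathcal H}} \def\cL{{\mathcal L}}
\def\bN{{\mathbf N}} \def\bR{{\mathbf R}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of zeros of nonpositive type]
{Optimal regularity of zeros and eigenvalues of nonpositive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(z)$ be a generalized Nevanlinna function with $\kappa$ negative squares. The generalized zeros of nonpositive type of $Q(z)-\tau$ are shown to be absolutely continuous in $\tau\in\dR$, with derivatives in weak $L^{1+1/(2\kappa)}$, and to trace a path whose spherical length is bounded in terms of $\kappa$ alone. Nothing is assumed about the spectral measure, and the exponent is optimal. The eigenvalues of nonpositive type of a bounded selfadjoint operator in a Pontryagin space obey the same estimate under rank one perturbations. Under arbitrary selfadjoint perturbations they are H\"older continuous of the optimal order $1/(2\kappa+1)$. Along any Lipschitz family they are absolutely continuous after almost every perturbation of the negative corner.
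\end{abstract}

\maketitle

\section{Introduction}

Let $Q(z)$ be meromorphic on $\dC\setminus\dR$ with $Q(\bar z)=\overline{Q(z)}$. It belongs to the \emph{generalized Nevanlinna class} $\bN_\kappa$ if the kernel
\[
\frac{Q(z)-\overline{Q(w)}}{z-\bar w}
\]
has $\kappa$ negative squares. For each real $\tau$ the function $Q(z)-\tau$ then has $\kappa$ \emph{generalized zeros of nonpositive type} (GZNT)
\[
\alpha_1(\tau),\dots,\alpha_\kappa(\tau)\in\dC^+\cup\dR\cup\{\infty\};
\]
see \cite{KL81,L} and Section 2. When $Q(z)$ is the Weyl function of a simple symmetric operator in a Pontryagin space, these are the eigenvalues of nonpositive type of the selfadjoint extension with parameter $\tau$. As $\tau$ runs through $\dR\cup\{\infty\}$ they trace the \emph{path} $\cF_Q$. A real GZNT may be embedded in spectrum of any kind, so analytic perturbation theory does not describe its motion. Two examples indicate what can happen.

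The function $Q(z)=z^{2\kappa+1}$ belongs to $\bN_\kappa$. Its path consists of $2\kappa$ rays, and
\begin{equation}\label{power}
|\alpha_j(\tau)|=|\tau|^{1/(2\kappa+1)}.
\end{equation}
The speed is unbounded when the zeros reach the real line.

Next let $\mu$ be a finite positive measure and let
\begin{equation}\label{arcs}
Q(z)=-z+\int_\dR\frac{d\mu(s)}{s-z}\in\bN_1 .
\end{equation}
If $\mu$ is a point mass, the GZNT runs along $\dR$ and avoids the mass by a semicircle. If $\mu$ has a dense set of sufficiently small atoms, the path meets $\dR$ in a nowhere dense set of positive measure. It leaves the real line and returns infinitely often, at arbitrarily small scales.

The main result of this paper is that no accumulation of such events is worse than the single event \eqref{power}. For every $Q(z)\in\bN_\kappa$, after an affine normalization of the parameter,
\begin{equation}\label{intro}
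\sum_{j=1}^\kappa\int_E\frac{|\alpha_j'(\tau)|}{1+|\alpha_j(\tau)|^2}\,d\tau
\le C(\kappa)\left(\int_E\frac{d\tau}{1+\tau^2}\right)^{1/(2\kappa+1)}
\end{equation}
for all measurable $E\subset\dR$, and the functions $\alpha_j(\tau)$ are absolutely continuous. This gives at once the optimal H\"older exponent, the optimal Sobolev exponent, and a universal bound for the length of $\cF_Q$.

Three results on bounded selfadjoint operators in a Pontryagin space of index $\kappa$ accompany \eqref{intro}. The first is its counterpart for rank one perturbations. The second states that along an arbitrary Lipschitz family the eigenvalues of nonpositive type belong to $W^{1,p}$, $p<1+1/(2\kappa)$, after almost every perturbation of the $\kappa\times\kappa$ negative corner. The third is a H\"older bound of order $1/(2\kappa+1)$ in the operator norm. For general $n\times n$ matrices the H\"older exponent is $1/n$, see \cite{E}, and the roots of smooth families of polynomials of degree $n$ belong to $W^{1,p}$ for $p<n/(n-1)$, see \cite{GG,PR}. Thus the role of the dimension, which may be infinite here, is taken by $2\kappa+1$.

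For $\kappa=1$ the path was introduced by Derkach, Hassi, and de Snoo \cite{DHS1,DHS3}. De Snoo, Winkler, and Wojtylak \cite{SWW1,SWW2} determined its local form at points where $Q(z)$ extends holomorphically, and showed that it is a Jordan curve. For general $\kappa$, continuity follows from \cite{LLM}; for operators see \cite{KL71,LN}. Two results from other areas also bear on the case $\kappa=1$. After a Cayley transform, a theorem of Solynin \cite{So}, see also \cite{EG}, says that the set $\{z\in\dC^+:\IM Q(z)<0\}$ is hyperbolically convex, so that its boundary has finite length by \cite{BF}. Furthermore, the curves belonging to \eqref{arcs}, and the exponent $1/3$, occur in Biane's work on free convolution \cite{Bi}. For rational functions, length bounds in terms of the degree are due to Spijker \cite{Sp} and to Eremenko and Hayman \cite{EH}. Their method of counting intersections is used in Lemma \ref{crofton}, but it loses control near the real line. The main new tool there is an inequality of Remez type for $Q'(z)$.

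Section 2 collects the facts which are needed about the classes $\bN_\kappa$. Section 3 deals with the path away from $\dR$. The Remez inequality is proved in Section 4, and in Section 5 it is extended to the arcs near $\dR$. The estimate \eqref{intro} is established in Section 6. Operators are the subject of Section 7.

\section{Preliminaries}

Throughout, $\kappa\ge1$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\kappa$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The word \emph{bounded} and the symbol $O$ refer to such constants when used in estimates. Furthermore, $f^\#(z)=\overline{f(\bar z)}$, $D(a,r)$ is the open disc with center $a$ and radius $r$, $\ell$ denotes length, and $|E|$ is the Lebesgue measure of $E\subset\dR$.

\subsection{Nevanlinna functions}

A function $M(z)\in\bN_0$ has the form
\[
M(z)=a+bz+\int_\dR\left(\frac1{s-z}-\frac s{s^2+1}\right)d\sigma(s),
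\quad a\in\dR,\ b\ge0,\ \sigma\ge0.
\]
Hence $(\IM z)|M'(z)|\le\IM M(z)$ on $\dC^+$. If $M(z)\not\equiv0$, it follows that $\log|M(z)|$ is Lipschitz with constant $1$ in the hyperbolic metric $|dz|/\IM z$. This will be used without further mention. It also follows that
\begin{equation}\label{mono}
h\frac{d}{dh}\log\bigl(h|M(x+ih)|\bigr)\ge1-\frac{\IM M(x+ih)}{|M(x+ih)|}\ge0,
\quad x\in\dR,\ h>0.
\end{equation}
By Harnack's inequality for $\arg M(z)$ and $\pi-\arg M(z)$, the quotient $\IM M/|M|$ changes by a bounded factor over a bounded hyperbolic distance.

\subsection{Generalized Nevanlinna functions}

The following factorization is due to \cite{DHS1,DLLSh}.

\begin{theorem}\label{factor}
A function $Q(z)\not\equiv0$ belongs to $\bN_\kappa$ if and only if
\[
Q(z)=\frac{p(z)p^\#(z)}{q(z)q^\#(z)}\,M(z),
\]
where $M(z)\in\bN_0$, and $p,q$ are coprime monic polynomials with zeros in $\dC^+\cup\dR$ and $\max(\deg p,\deg q)=\kappa$. The factors are unique.
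\end{theorem}

The GZNT of $Q(z)$ are the zeros of $p$, together with $\infty$ counted $\kappa-\deg p$ times. The \emph{generalized poles of nonpositive type} (GPNT) $\beta_1,\dots,\beta_\kappa$ are obtained from $q$ in the same way. They do not change when a real constant is added to $Q(z)$; cf.\ \cite{L}. Therefore
\begin{equation}\label{fac}
Q(z)-\tau=R_\tau(z)M_\tau(z),\quad
R_\tau(z)=\frac{\prod_j(z-\alpha_j(\tau))(z-\overline{\alpha_j(\tau)})}{q(z)q^\#(z)},\quad \tau\in\dR,
\end{equation}
with $0\not\equiv M_\tau(z)\in\bN_0$. Products of this kind always extend over the finite GZNT. Put $\alpha_j(\infty)=\beta_j$, let $\alpha(\tau)$ be the unordered tuple of the $\alpha_j(\tau)$, and let $\cF_Q$ be the set of all points $\alpha_j(\tau)$. Then $\cF_Q\cap\dC^+$ is the set of points of $\dC^+$ where $Q(z)$ is real or infinite.

If $f$ and $g$ are M\"obius transformations of $\dC^+$ onto itself, then $g\circ Q\circ f\in\bN_\kappa$, and its tuple at the parameter $g(\tau)$ is $f^{-1}(\alpha(\tau))$. In particular, $\alpha(\tau)$ consists of the GZNT of the function $(Q(z)-\tau)/(1+\tau Q(z))$ considered in \cite{SWW1}.

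\begin{theorem}[\cite{LLM}]\label{conv}
Let $Q_n(z)$ and $Q(z)$ belong to the same class $\bN_\kappa$, and let $Q_n(z)\to Q(z)$ uniformly on some disc in $\dC^+$. Then the GZNT and the GPNT of $Q_n(z)$ converge on the Riemann sphere, with multiplicities, to those of $Q(z)$.
\end{theorem}

\subsection{Rational functions}

Let $Q(z)\in\bN_\kappa$ be rational. A point $x\in\dR$ belongs to $\alpha(\tau)$, $\tau\in\dR$, if and only if
\begin{equation}\label{realz}
Q(x)=\tau\quad\mbox{and}\quad Q'(x)\le0.
\end{equation}
This follows from \eqref{fac}, since the real poles of $M_\tau(z)$ are simple with negative residues and its real zeros are simple with positive derivatives.

Denote by $\bR_\kappa$ the class of rational functions in $\bN_\kappa$ with $\kappa$ distinct poles in $\dC^+$. These are precisely the functions
\begin{equation}\label{rat}
Q(z)=a+bz+\int_\dR\frac{d\mu(s)}{s-z}
+\sum_{j=1}^\kappa\left(\frac{c_j}{\beta_j-z}+\frac{\bar c_j}{\bar\beta_j-z}\right),
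\end{equation}
where $a\in\dR$, $b\ge0$, $c_j\ne0$, the $\beta_j\in\dC^+$ are distinct, and $\mu\ge0$ has finite support. Indeed, the signs of $b$ and $\mu$ follow from Theorem \ref{factor}. Conversely, each term of the sum contributes at most one negative square, while $\kappa$ poles in $\dC^+$ require at least $\kappa$.

Every $Q(z)\in\bN_\kappa$ is a limit of functions in $\bR_\kappa$ in the sense of Theorem \ref{conv}. To see this, approximate $M(z)$ in Theorem \ref{factor} by rational Nevanlinna functions. Approximate $q$ by polynomials, not necessarily monic, which have degree $\kappa$, have distinct zeros in $\dC^+$, and are coprime to $p$.

\subsection{Unordered tuples}

For unordered $\kappa$-tuples in the plane, or on the sphere with the metric $|dz|/(1+|z|^2)$, put
\[
\md(\gamma,\tilde\gamma)=\min_\pi\max_j\dist(\gamma_j,\tilde\gamma_{\pi(j)}),
\]
where $\pi$ runs through the permutations. A continuous tuple $\gamma(t)$ on an interval can be numbered so that the \emph{branches} $\gamma_j(t)$ are continuous; see \cite[Theorem II.5.2]{K}. By Theorem \ref{conv} this applies to $\alpha(\tau)$ on $[-\infty,\infty]$. In the sequel any continuous numbering is allowed. A connected set which is covered by $\kappa$ closed balls of radius $\rho$ has diameter at most $2\kappa\rho$. Hence
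\begin{equation}\label{conn}
\dist(\gamma_j(s),\gamma_j(t))\le2\kappa\max_{s\le u\le t}\md(\gamma(s),\gamma(u)).
\end{equation}

\begin{lemma}\label{tuple}
Let $\gamma(t)$ be continuous and let $\theta>0$. Assume that
\begin{equation}\label{discr}
\sum_k\md(\gamma(s_k),\gamma(t_k))\le C\Bigl(\sum_k(t_k-s_k)\Bigr)^\theta
\end{equation}
for all finite families of nonoverlapping intervals $[s_k,t_k]$. Then each branch is absolutely continuous, and the integral of its speed over a measurable set $E$ is at most $2\kappa C|E|^\theta$.
\end{lemma}

\begin{proof}
By \eqref{conn} each branch satisfies \eqref{discr} with the constant $2\kappa C$. This gives absolute continuity, and the estimate for finite unions of intervals. It extends to open sets, and then to measurable sets.
\end{proof}

Note that \eqref{discr} is preserved under pointwise limits.

\section{The path in the open upper halfplane}

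\begin{lemma}\label{crofton}
Let $Q(z)\in\bN_\kappa$ and $D(a,2r)\subset\dC^+$. Then $\ell(\cF_Q\cap D(a,r))\lesssim r$.
\end{lemma}

\begin{proof}
The function $Q(z)-Q(-z)$ has at most $2\kappa$ negative squares, and it equals $2i\,\IM Q(z)$ on the imaginary axis. By Theorem \ref{factor} it vanishes identically or has at most $2\kappa$ zeros in $\dC^+$. By M\"obius invariance, a hyperbolic geodesic which avoids the poles is either contained in $\cF_Q$ or meets it in at most $2\kappa$ points. Since $\cF_Q\cap\dC^+$ is a locally finite union of analytic arcs, the second alternative holds for almost every geodesic.

Pass to the Klein model centered at $a$, in which geodesics are straight lines. On $D(a,r)$ this multiplies lengths by a factor $\asymp1/\IM a$. The Cauchy--Crofton formula now gives the assertion.
\end{proof}

Let $K=\{z:3|z-i|\le|z+i|\}$. This is the closed disc with diameter $[i/2,2i]$, and it is invariant under $z\mapsto-1/z$.

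\begin{corollary}\label{point}
For each $Q(z)\in\bN_\kappa$ there is $z_0\in K$ with $\dist(z_0,\cF_Q)\gtrsim1$.
\end{corollary}

\begin{proof}
For small $\varepsilon$ take $\gtrsim\varepsilon^{-2}$ disjoint discs of radius $2\varepsilon$ with centers in $K$. If $\cF_Q$ comes within $\varepsilon$ of a center, then the disc contains an entire branch or a part of $\cF_Q$ of length at least $\varepsilon$. By Lemma \ref{crofton} this happens for $\lesssim\varepsilon^{-1}$ discs only.
\end{proof}

For $Q(z)\in\bR_\kappa$ one has $\alpha_j'(\tau)=1/Q'(\alpha_j(\tau))$ for all but finitely many $\tau$. Hence the part of the path where the speed is at least $1/\eta$ is
\[
\Gamma_\eta=\{\,z\in\cF_Q\cap\dC:|Q'(z)|\le\eta\,\},\quad\eta>0.
\]
The aim is to bound its length by a multiple of $\eta^{1/(2\kappa)}$. Away from $\dR$ a better exponent is available, and the difference will be needed in Section 5.

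\begin{lemma}\label{inner}
Let $Q(z)\in\bR_\kappa$ have no poles in $D(a,6r)\subset\dC^+$, and let $S$ be the supremum of $|Q'(z)|$ on $D(a,3r)$. Then
\[
\ell(\Gamma_\eta\cap D(a,r))\lesssim r\,\min(1,\eta/S)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
Write $z=a+r\zeta$ and $g(\zeta)=Q'(z)/S$, so that $|g|\le1$ for $|\zeta|<3$. Let $z_1=a+r\zeta_1\in\cF_Q$ with $|\zeta_1|<1$, and let $\tau=Q(z_1)$. By \eqref{fac},
\[
Q(z)-\tau=cf(\zeta),\quad f=p_1u,
\]
where $c$ is a constant, $p_1$ is the monic polynomial formed by the GZNT in $|\zeta|<5$, and $|u|\asymp1$ for $|\zeta|<4$. Cauchy's estimate gives $rS\lesssim|c|$. Differentiate $p_1=f/u$ exactly $\deg p_1$ times at $\zeta_1$. Since $f(\zeta_1)=0$, this shows that $|f^{(k)}(\zeta_1)|\gtrsim1$ for some $1\le k\le\kappa$. Therefore
\begin{equation}\label{jet}
\max_{0\le k<\kappa}|g^{(k)}(\zeta_1)|\gtrsim1.
\end{equation}
In particular $\max_{|\zeta|\le3/2}|g|\gtrsim1$. By Jensen's inequality the set $Z$ of zeros of $g$ in $|\zeta|<2$ has a bounded number of points.

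Let $\rho=\min(1,\dist(\zeta_1,Z))>0$. Harnack's inequality for $-\log|g|$ gives $|g|\le|g(\zeta_1)|^\gamma$ on $D(\zeta_1,\rho/(2\kappa))$, where $\gamma=(2\kappa-1)/(2\kappa+1)$. Together with \eqref{jet} this yields $\rho^{\kappa-1}\lesssim|g(\zeta_1)|^\gamma$. Since $\gamma\ge(\kappa-1)/\kappa$, it follows that $\rho^\kappa\lesssim|g(\zeta_1)|$.

Hence, if $\eta/S$ is small, $\Gamma_\eta\cap D(a,r)$ is covered by a bounded number of discs of radius $\lesssim r(\eta/S)^{1/\kappa}$, and Lemma \ref{crofton} applies to each of them. Otherwise apply Lemma \ref{crofton} to $D(a,r)$.
\end{proof}

\section{The path on the real line: an inequality of Remez type}

For $x\in\dR$ and $h>0$ define the \emph{slope} of $Q(z)$ at the scale $h$ by
\[
S(x,h)=\sup\{\,|Q'(z)|:z\in D(x+ih,h/2)\,\}.
\]
The next result states that the real sublevel sets of $Q'(z)$ are no larger than those of a polynomial of degree $2\kappa$, however many real poles are present.

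\begin{theorem}\label{remez}
Let $Q(z)\in\bR_\kappa$ with $|\beta_j|\ge600$ for all $j$. Then
\[
\bigl|\{\,x\in[-2,2]:|Q'(x)|\le\eta\,\}\bigr|\lesssim\bigl(\eta/S(0,1)\bigr)^{1/(2\kappa)}.
\]
\end{theorem}

\begin{proof}
Let $F$ be the set in question without its isolated points. It is a finite union of closed intervals, and it contains no pole. Assume that $m=|F|>0$ and put $\delta=\eta m^{-2\kappa}$. It has to be shown that $S(0,1)\lesssim\delta$. Define
\[
N(z)=\frac1m\int_F\frac{dt}{t-z},\qquad
\widetilde N(z)=\frac1m\int_F\frac{(3+t)\,dt}{t-z}=1+(3+z)N(z).
\]

\textit{Step 1.} Let $\varphi$ be a polynomial of degree at most $2\kappa$ with bounded coefficients, and let $\Phi$ be its primitive with $\Phi(0)=0$. By \eqref{rat}, the sum of the residues of $Q'(z)\Phi(N(z))$ outside $F$, including the one at $\infty$, equals
\begin{equation}\label{Lam}
\begin{split}
\Lambda(\varphi)={}&b\varphi(0)+\int_\dR\varphi(N(s))N'(s)\,d\mu(s)\\
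&+\sum_j\Bigl(c_j\varphi(N(\beta_j))N'(\beta_j)+\bar c_j\varphi(N(\bar\beta_j))N'(\bar\beta_j)\Bigr).
\end{split}
\end{equation}
The singularities of $N(z)$ at the endpoints of $F$ are logarithmic, so a contour around $F$ may be shrunk onto $F$. Since the Hilbert transform is bounded on $L^{2\kappa+1}(\dR)$ and $m\le4$, one obtains
\begin{equation}\label{Lamb}
|\Lambda(\varphi)|\lesssim\eta\int_F\bigl(1+|N(t+i0)|\bigr)^{2\kappa+1}dt\lesssim\delta.
\end{equation}
The same holds with $\widetilde N$ in place of $N$, except that $b$ is multiplied by a number in $[1,5]$.

\textit{Step 2.} Choose
\[
\varphi_0(w)=\prod_{j=1}^\kappa(w-N(\beta_j))(w-N(\bar\beta_j)),
\]
and define $\widetilde\varphi_0$ likewise by means of $\widetilde N$. For $\varphi=\varphi_0$ the second line of \eqref{Lam} vanishes, and both terms in the first line are nonnegative. Thus
\begin{equation}\label{pos}
b\varphi_0(0)+\int_\dR\bigl(\varphi_0(N)N'+\widetilde\varphi_0(\widetilde N)\widetilde N'\bigr)\,d\mu\lesssim\delta.
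\end{equation}
Let $s\notin F$ be real with $|s|<50$. Then $\widetilde N'(s)\ge N'(s)\ge52^{-2}$. The identity $1=\widetilde N(s)-(3+s)N(s)$ shows that $\max(|N(s)|,|\widetilde N(s)|)\ge1/54$. On the other hand, $|N(\beta_j)|$ and $|\widetilde N(\beta_j)|$ are less than $1/108$. Hence
\[
\varphi_0(N(s))+\widetilde\varphi_0(\widetilde N(s))\gtrsim(1+|N(s)|)^{2\kappa},
\]
and \eqref{pos} implies
\begin{equation}\label{near}
\mu((-50,50))\lesssim\int_{|s|<50}(1+|N(s)|)^{2\kappa}N'(s)\,d\mu(s)\lesssim\delta.
\end{equation}
Let $\Lambda_1$ be given by \eqref{Lam} with the integral restricted to $|s|\ge50$. By \eqref{Lamb} and \eqref{near}, $|\Lambda_1(\varphi)|\lesssim\delta$ for all $\varphi$ as in Step 1. Observe that $\Lambda_1(\varphi)$ involves only values of $\varphi$ in the disc $|w|\le1/48$.

\textit{Step 3.} For $|u|=1/8$ one has $|N(1/u)+u|\le1/24$. By Rouch\'e's theorem, for $|w|<1/12$ the equation $N(1/u)=w$ has a unique solution $u(w)$ with $|u|<1/8$. It is holomorphic, with $u(0)=0$ and $u'(0)=-1$. Fix $z\in D(i,1/2)$ and put
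\[
\psi(w)=-\frac{d}{dw}\,\frac{u(w)}{1-zu(w)}.
\]
Then $\psi$ is bounded for $|w|\le1/16$, $\psi(0)=1$, and $\psi(N(s))N'(s)=(s-z)^{-2}$ for all complex $s$ with $|s|\ge50$. Therefore
\[
Q'(z)=\Lambda_1(\psi)+\int_{|s|<50}\frac{d\mu(s)}{(s-z)^2}.
\]
The integral is $O(\delta)$ by \eqref{near}. Hermite's interpolation formula on the circle $|w|=1/16$ gives $\psi=\varphi+\varphi_0\chi$, where $\varphi$ is a polynomial as in Step 1 and $\chi$ is holomorphic and bounded for $|w|\le1/48$. Now $\Lambda_1(\varphi)=O(\delta)$ by Step 2, and $\Lambda_1(\varphi_0\chi)=O(\delta)$ by \eqref{pos}. Hence $|Q'(z)|\lesssim\delta$.
\end{proof}

\section{Local behavior of the path near the real line}

In this section Theorem \ref{remez} is extended from the real part of the path to its nonreal arcs. The mass of $\mu$ below an arc turns out to be so small that it can be removed. This produces a real interval on which the derivative is small.

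\begin{lemma}\label{scale}
Let $Q(z)\in\bR_\kappa$, $x,\tau\in\dR$, and $h>0$. Assume that $|\beta_j-x|\ge10h$ for all $j$, and that $|\alpha_j(\tau)-x|\le3h$ for some $j$. Then
\begin{equation}\label{size}
hS(x,h)\asymp\Omega:=\frac{|M_\tau(x+ih)|}{|q(x)|^2}\prod_j\bigl(h+|x-\alpha_j(\tau)|\bigr)^2,
\end{equation}
and $|Q(z)-\tau|\lesssim\Omega$ on $D(x+ih,h/2)$. Moreover, with $\Delta=[x-2h,x+2h]$,
\begin{equation}\label{mass}
\mu(\Delta)\lesssim h^2S(x,h),\qquad
\Bigl|Q'(t)-\int_\Delta\frac{d\mu(s)}{(s-t)^2}\Bigr|\lesssim S(x,h),\quad|t-x|\le h.
\end{equation}
\end{lemma}

\begin{proof}
It may be assumed that $x=0$ and $h=1$. Then $|R_\tau(z)|\lesssim\Omega/|M_\tau(i)|$ for $|z|\le6$. Hence $|Q(z)-\tau|\lesssim\Omega$ on $D(i,3/4)$, and $S(0,1)\lesssim\Omega$.

Suppose that $S(0,1)/\Omega\to0$ along a sequence of functions and parameters. Pass to a subsequence along which the factors $(z-\alpha_j)/(1+|\alpha_j|)$, $1-z/\beta_j$, and $M_\tau(z)/|M_\tau(i)|$ converge. Then $(Q-\tau)/\Omega$ converges near $i$ to a function $p_0p_0^\#M/(q_0q_0^\#)$. Here $0\not\equiv M\in\bN_0$, the polynomial $q_0$ has no zeros in $|z|<10$, and $p_0\not\equiv0$ has a zero $\xi\in\dC^+\cup\dR$ with $|\xi|\le3$. This limit is a nonzero constant. So either $M(z)$ has a pole at $\xi\in\dC^+$, or $\xi$ is real and $|M(\xi+iy)|$ grows at least like $y^{-2}$ as $y\downarrow0$. The first is impossible, and the second contradicts \eqref{mono}. This proves \eqref{size}.

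Let $\sigma$ be the measure of $M_\tau(z)$. Then $d\mu=R_\tau\,d\sigma$ and $\sigma([-5,5])\lesssim|M_\tau(i)|$, so that $\mu([-5,5])\lesssim\Omega$. The function $\widehat M(z)=M_\tau(z)-\int_{[-5,5]}(s-z)^{-1}d\sigma(s)$ is $O(|M_\tau(i)|)$ for $|z|\le4$, because this is true of $\widehat M(i)$ and of $\widehat M'(z)$. Thus
\[
Q(z)-\tau-\int_{[-5,5]}\frac{d\mu(s)}{s-z}
=R_\tau(z)\widehat M(z)+\int_{[-5,5]}\frac{R_\tau(z)-R_\tau(s)}{s-z}\,d\sigma(s)
\]
is holomorphic and $O(\Omega)$ for $|z|<4$. Cauchy's estimate now gives \eqref{mass}, since the mass in $2<|s|\le5$ contributes $O(\Omega)$ to $Q'(t)$ for $|t|\le1$.
\end{proof}

\begin{theorem}\label{local}
Let $Q(z)\in\bR_\kappa$ with $|\beta_j|\ge600$ for all $j$. Then
\[
\ell(\Gamma_\eta\cap D(0,1))\lesssim\bigl(\eta/S(0,1)\bigr)^{1/(2\kappa)}.
\]
\end{theorem}

\begin{proof}
Assume without loss of generality that $S(0,1)=1$. The real part of $\Gamma_\eta$ is covered by Theorem \ref{remez}. In $\cF_Q\cap\dC^+\cap D(0,1)$ choose a maximal set of points $a_n=x_n+ih_n$ with mutual hyperbolic distances at least $1/10$. The discs $D(a_n,h_n/6)$ cover this part of the path. Put $S_n=S(x_n,h_n)$. It will be shown that
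\begin{equation}\label{pack}
\sum_{\lambda/2<S_n\le\lambda}h_n\lesssim\lambda^{1/(2\kappa)},\quad\lambda>0.
\end{equation}
This suffices. Indeed, by Lemma \ref{inner} and \eqref{pack} with $\lambda=2^k\eta$, the nonreal part of $\Gamma_\eta\cap D(0,1)$ has length
\[
\lesssim\sum_{k\in\mathbb Z}(2^k\eta)^{1/(2\kappa)}\min(1,2^{-k/\kappa})\lesssim\eta^{1/(2\kappa)}.
\]
For the proof of \eqref{pack} fix a finite set of indices $n$ with $\lambda/2<S_n\le\lambda$.

\textit{Step 1.} For a sufficiently small $\varepsilon=\varepsilon(\kappa)$ the intervals $[x_n-\varepsilon h_n,x_n+\varepsilon h_n]$ have bounded overlap. To see this, fix $x\in\dR$ and consider only those $n$ whose interval contains $x$. Let $h_-$ and $h_+$ be the smallest and the largest of their heights. Let $\alpha_1$ be one of these points $a_n$ with height $h_-$, let $\tau=Q(\alpha_1)$, and let $\alpha_j$, $j\ge2$, be the other finite GZNT of $Q(z)-\tau$. Lemma \ref{scale} applies with this one value of $\tau$ at each $(x_n,h_n)$, and it gives
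\[
\lambda\asymp|q(x)|^{-2}\,h_n|M_\tau(x+ih_n)|\prod_{j\ge2}(h_n+|x-\alpha_j|)^2,
\]
with constants independent of $\varepsilon$. The functions $h|M_\tau(x+ih)|$ and $h+|x-\alpha_j|$ are nondecreasing in $h$. Hence each of them grows at most by a factor $C_1=C_1(\kappa)$ on $[h_-,h_+]$.

Let $\varepsilon^{-2}\ge2C_1$, and consider an index with $h_-/\varepsilon\le h_n\le\varepsilon h_+$. Then $h_+\ge2C_1h_-$, and therefore $|x-\alpha_j|\ge h_+/(2C_1)$ for $j\ge2$. Consequently
\[
(a_n-\alpha_1)(a_n-\bar\alpha_1)=-h_n^2(1+O(\varepsilon)),\quad
(a_n-\xi)(a_n-\bar\xi)=|x-\xi|^2(1+O(\varepsilon)),
\]
where $\xi$ is any of the points $\alpha_j$, $j\ge2$, or $\beta_j$. So $\arg R_\tau(a_n)=\pi+O(\varepsilon)$. Since $R_\tau(a_n)M_\tau(a_n)$ is real, $\IM M_\tau/|M_\tau|=O(\varepsilon)$ at $a_n$. By Section 2.1 the same holds at $x+ih$ for $h_n\le h\le2h_n$.

Fix $\varepsilon$ so small that this quotient is at most $1/2$. By \eqref{mono}, $h|M_\tau(x+ih)|$ grows at least by the factor $\sqrt2$ on $[h_n,2h_n]\subset[h_-,h_+]$. Its total growth is at most $C_1$, so these heights $h_n$ lie in a bounded number of dyadic intervals. So do the heights in $[h_-,h_-/\varepsilon]$ and in $[\varepsilon h_+,h_+]$. By the separation of the points $a_n$, each dyadic interval accounts for a bounded number of indices. This proves the claim.

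\textit{Step 2.} By Step 1 and Vitali's covering lemma there is a subset $V$ of the indices such that the intervals $[x_n-3h_n,x_n+3h_n]$, $n\in V$, are disjoint and
\[
\sum_nh_n\lesssim|G|,\qquad G=\bigcup_{n\in V}[x_n-h_n,x_n+h_n]\subset[-2,2].
\]
Hence only small $\lambda$ need to be considered. Let $Q_1(z)\in\bR_\kappa$ arise from \eqref{rat} by removing the mass of $\mu$ on the intervals $[x_n-2h_n,x_n+2h_n]$, $n\in V$. By \eqref{mass}, applied with $\tau=Q(a_n)$, the removed mass is $O(\lambda\sum_Vh_n^2)=O(\lambda)$. Thus for small $\lambda$ the slope of $Q_1(z)$ at $(0,1)$ is at least $1/2$. Again by \eqref{mass},
\[
|Q_1'(t)|\lesssim\lambda+\lambda\sum_{k\in V,\,k\ne n}\frac{h_k^2}{(t-x_k)^2},
\quad|t-x_n|\le h_n,\ n\in V.
\]
Here $|t-x_k|\ge3h_k$, and integration gives $\int_G|Q_1'(t)|\,dt\lesssim\lambda|G|$. Hence $|Q_1'(t)|\lesssim\lambda$ on a subset of $G$ of measure at least $|G|/2$. Theorem \ref{remez}, applied to $Q_1(z)$, yields $|G|\lesssim\lambda^{1/(2\kappa)}$, and \eqref{pack} follows.
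\end{proof}

\section{Global regularity of $\alpha(\tau)$}

It remains to remove the restriction on the position of the poles.

\begin{proposition}\label{global}
Let $Q(z)\in\bR_\kappa$ and let $z_0\in K$ satisfy $|\IM Q(z_0)|\ge1/2$ and $|z_0-\beta_j|\gtrsim1$ for all $j$. Then
\[
\ell(\{\,z\in\Gamma_\eta:|z|\le1\,\})\lesssim\eta^{1/(2\kappa)}.
\]
\end{proposition}

\begin{proof}
Since $|Q(z_0)-\tau|\ge1/2$, it follows from \eqref{fac} that
\begin{equation}\label{norm}
|M_\tau(i)|\prod_j(1+|\alpha_j(\tau)|)^2\gtrsim\prod_j(1+|\beta_j|)^2,\quad\tau\in\dR.
\end{equation}
For $\delta=1,\frac12,\frac14,\dots$ consider the set of all $z\in\cF_Q$ with $|z|\le1$ and
\[
\delta/2<\min(1,|z-\beta_1|,\dots,|z-\beta_\kappa|)\le\delta.
\]
It is covered by a bounded number of discs $D(a,r)$ with centers in the set and $r=10^{-5}\delta$. Fix one of them and put $\tau=Q(a)$.

Let $\zeta$ satisfy $|\zeta-a|\le20r$, $\IM\zeta\ge r$, and $|\zeta-\alpha_j(\tau)|\gtrsim r$ for all $j$. Then
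\[
|M_\tau(\zeta)|\gtrsim\delta|M_\tau(i)|,\qquad
|\zeta-\overline{\alpha_j(\tau)}|\ge|\zeta-\alpha_j(\tau)|\gtrsim\delta(1+|\alpha_j(\tau)|).
\]
Moreover $|q(\zeta)q^\#(\zeta)|\lesssim\delta\prod_j(1+|\beta_j|)^2$, because either $\delta=1$ or some $\beta_j$ is within $2\delta$ of $\zeta$. Hence \eqref{norm} implies
\begin{equation}\label{low}
|Q(\zeta)-\tau|\gtrsim\delta^{2\kappa}.
\end{equation}

\textit{Case 1: $\IM a\ge6r$.} Such a point $\zeta$ exists in $D(a,r)$. By \eqref{low}, Lemma \ref{inner} applies with $S\gtrsim\delta^{2\kappa-1}$.

\textit{Case 2: $\IM a<6r$.} Put $x=\RE a$ and $h=7r$. Then $D(a,r)\subset D(x,h)$ and $|\beta_j-x|\ge600h$. A point $\zeta$ as above exists in $D(x+ih,h/2)$, so \eqref{low} and Lemma \ref{scale} give $S(x,h)\gtrsim\delta^{2\kappa-1}$. Now Theorem \ref{local} applies to $Q(x+hz)$.

In both cases
\[
\ell(\Gamma_\eta\cap D(a,r))\lesssim\delta\,(\eta/\delta^{2\kappa-1})^{1/(2\kappa)}=(\delta\eta)^{1/(2\kappa)}.
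\]
Summation over $\delta$ gives the assertion.
\end{proof}

\begin{theorem}\label{main}
Let $Q(z)\in\bN_\kappa$. Then the branches $\alpha_j(\tau)$ are absolutely continuous in the spherical metric. There is $z_0\in K$ with $w=Q(z_0)\in\dC\setminus\dR$ such that
\begin{equation}\label{mainest}
\sum_{j=1}^\kappa\int_E\frac{|\alpha_j'(\tau)|}{1+|\alpha_j(\tau)|^2}\,d\tau
\le C(\kappa)\left(\int_E\frac{|\IM w|}{|\tau-w|^2}\,d\tau\right)^{1/(2\kappa+1)}
\end{equation}
for all measurable $E\subset\dR$.
\end{theorem}

\begin{proof}
Take $z_0$ from Corollary \ref{point}. Since $z_0\notin\cF_Q$, the value $w$ is finite and nonreal. Replace $Q(z)$ by $(Q(z)-\RE w)/|\IM w|$, so that $w=\pm i$.

First let $\widehat Q(z)\in\bR_\kappa$ satisfy the conditions of Proposition \ref{global}, and let $\widehat\alpha_j(\tau)$ be one of its branches. It is piecewise algebraic, hence absolutely continuous, and it is injective on $\dR$. Therefore
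\[
\int_{E\cap\{|\widehat\alpha_j|\le1\}}|\widehat\alpha_j'(\tau)|\,d\tau\lesssim\frac{|E|}{\eta}+\eta^{1/(2\kappa)},\quad\eta>0.
\]
The choice $\eta=|E|^{2\kappa/(2\kappa+1)}$ gives the bound $|E|^{1/(2\kappa+1)}$. The part where $|\widehat\alpha_j|\ge1$ is treated by means of $\widehat Q(-1/z)\in\bR_\kappa$ and $-1/z_0\in K$, since $z\mapsto-1/z$ is a spherical isometry. Thus $\widehat\alpha(\tau)$ satisfies \eqref{discr} on the sphere, with $\theta=1/(2\kappa+1)$ and $C\lesssim1$.

Now approximate $Q(z)$ by functions in $\bR_\kappa$ as in Section 2.3. By Theorem \ref{conv} they eventually satisfy the conditions of Proposition \ref{global}, and \eqref{discr} passes to the limit. Lemma \ref{tuple} gives absolute continuity, and \eqref{mainest} for $E\subset[-1,1]$. The function $-1/Q(z)$ has the same path and the value $\pm i$ at $z_0$, and $d\tau/(1+\tau^2)$ is invariant under $\tau\mapsto-1/\tau$. Hence the same argument covers $|\tau|\ge1$.
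\end{proof}

\begin{corollary}\label{cor}
Let $Q(z)\in\bN_\kappa$.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item The spherical length of $\cF_Q$ is $\lesssim1$, and $\ell(\cF_Q\cap D(a,r))\lesssim r$ for every disc.
\item On each compact interval where $\alpha_j(\tau)$ is finite, it is H\"older continuous of order $1/(2\kappa+1)$, and $\alpha_j'$ belongs to weak $L^{1+1/(2\kappa)}$. In particular, $\alpha_j\in W^{1,p}$ for all $p<1+1/(2\kappa)$.
\end{enumerate}
The exponents in {\rm(ii)} cannot be increased, and $p=1+1/(2\kappa)$ cannot be included.
\end{corollary}

\begin{proof}
The first statement in (i) is \eqref{mainest} with $E=\dR$. The second is Lemma \ref{crofton} if $\IM a\ge2r$. Otherwise it follows from the first, applied to $Q(\RE a+rz)$. For (ii), let $E$ be an interval, and then let $E$ be the set where $|\alpha_j'|>t$. In the latter case $t|E|\le C_Q|E|^{1/(2\kappa+1)}$ with $C_Q$ independent of $t$, which is the weak type bound. Optimality follows from \eqref{power}.
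\end{proof}

\section{Eigenvalues of nonpositive type}

Let $\cH=\cH_+\oplus\cH_-$ be a separable Hilbert space with $\dim\cH_-=\kappa$. Let $P_\pm$ be the corresponding orthogonal projections, $J=P_+-P_-$, and $[x,y]=(Jx,y)$. All operators are bounded, \emph{selfadjoint} refers to $[\cdot,\cdot]$, and norms are those of $\cH$.

By Pontryagin's theorem a selfadjoint operator $A$ has a $\kappa$-dimensional nonpositive invariant subspace $\cL$ with $\sigma(A|\cL)\subset\dC^+\cup\dR$; see \cite{IKL}. The eigenvalues of $A|\cL$, with algebraic multiplicities, form the tuple $\lambda(A)$ of \emph{eigenvalues of nonpositive type}. This tuple does not depend on $\cL$. Indeed, root subspaces at different points of $\dC^+\cup\dR$ are orthogonal, and nonpositive subspaces have dimension at most $\kappa$. So each multiplicity is the largest dimension of a nonpositive subspace of the corresponding root subspace.

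The following continuity property is of a classical kind; cf.\ \cite{KL71,LN}.

\begin{lemma}\label{strong}
If selfadjoint operators $A_n$ converge strongly to $A$, then $\lambda(A_n)\to\lambda(A)$.
\end{lemma}

\begin{proof}
The subspace $\cL_n$ is the range of an operator $X_n:\cH_-\to\cH$ with $P_-X_n=I$ and $\|P_+X_n\|\le1$. One has $A_nX_n=X_nY_n$ with $Y_n=P_-A_nX_n$. Every subsequence has a further subsequence along which $X_n\to X$ weakly. Since $A_n^*=JA_nJ\to A^*$ strongly, $A_nX_n\to AX$ weakly. Hence $Y_n\to Y$ and $AX=XY$. The range of $X$ is nonpositive, so the eigenvalues of $Y$ form $\lambda(A)$.
\end{proof}

Below, $P_n$ denotes a sequence of orthogonal projections of finite rank with $P_n\ge P_-$ and $P_n\to I$ strongly.

\subsection{Rank one perturbations}

\begin{theorem}\label{rankone}
Let $A$ be selfadjoint, $B=[\cdot,v]v$, and $\|A+\tau B\|\le m$ for $\tau$ in an interval $I$. Then the branches $\lambda_j(\tau)$ of $\lambda(A+\tau B)$ are absolutely continuous on $I$, and for all measurable $E\subset I$
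\[
\sum_{j=1}^\kappa\int_E|\lambda_j'(\tau)|\,d\tau
\le C(\kappa)\,m^{2\kappa/(2\kappa+1)}\bigl(\|B\|\,|E|\bigr)^{1/(2\kappa+1)}.
\]
\end{theorem}

\begin{proof}
By scaling assume that $m=1/4$. By Lemmas \ref{tuple} and \ref{strong}, applied to $P_n(A+\tau B)P_n$, it may be assumed that $\dim\cH<\infty$. Then the branches are piecewise algebraic, and only their nonconstant pieces matter.

Put $W(z)=[(A-z)^{-1}v,v]$. On a nonconstant piece $\lambda=\lambda_j(\tau)$ lies outside $\sigma(A)$ for all but finitely many $\tau$. Then $1+\tau W(\lambda)=0$, and the eigenspace is spanned by $x=(A-\lambda)^{-1}v$. If $\lambda$ is real, then $W'(\lambda)=[x,x]\le0$.

The kernel of $W(z)$ is $[(A-z)^{-1}v,(A-w)^{-1}v]$, so $Q(z)=-1/W(z)$ belongs to $\bN_{\kappa'}$ with $\kappa'\le\kappa$. By the above, $Q(\lambda)=\tau$, and $Q'(\lambda)\le0$ if $\lambda$ is real. This is impossible for a nonconstant function in $\bN_0$, so $\kappa'\ge1$. By \eqref{realz}, $\lambda$ is a GZNT of $Q(z)-\tau$. For $z_0\in K$ and $\tau\in I$,
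\[
\frac1{|\tau-Q(z_0)|}=\bigl|[(A+\tau B-z_0)^{-1}v,v]\bigr|\le4\|v\|^2=4\|B\|.
\]
Hence the integral on the right of \eqref{mainest} is at most $\min(\pi,4\|B\||E|)$. Since $|\lambda|\le1/4$ and $\kappa'\le\kappa$, the assertion follows from Theorem \ref{main}.
\end{proof}

\subsection{Lipschitz families}

A nonpositive vector satisfies $\|x\|\le\sqrt2\,\|P_-x\|$. For this reason finitely many rank one perturbations control all others. Let $\mathcal T$ be the real $\kappa^2$-dimensional space of Hermitian operators on $\cH_-$, extended by zero to $\cH_+$.

\begin{theorem}\label{lip}
Let $A(t)$, $0\le t\le1$, be a family of selfadjoint operators which is Lipschitz in the operator norm. Then for almost every $T\in\mathcal T$ the branches of $\lambda(A(t)+T)$ belong to $W^{1,p}(0,1)$ for all $p<1+1/(2\kappa)$.
\end{theorem}

\begin{proof}
Choose a basis of $\mathcal T$ of the form $B_l=[\cdot,v_l]v_l$ with $v_l\in\cH_-$. It suffices to consider one exponent $p\in(1,1+1/(2\kappa))$, and $T$ in a cube $\mathcal C$ with edges parallel to the $B_l$.

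\textit{Step 1.} Let $\dim\cH<\infty$ and let $\lambda$ be a simple eigenvalue of nonpositive type of a selfadjoint operator. Let $x$ and $y$ be eigenvectors at $\lambda$ and $\bar\lambda$. Both are nonpositive, and the derivative of $\lambda$ in a direction $B$ is $\partial_B\lambda=[Bx,y]/[x,y]$. The $B_l$ span all operators on $\cH_-$ over $\dC$. Hence
\[
\|x\|\|y\|\le2\|P_-x\|\|P_-y\|\lesssim\sum_l|[B_lx,y]|,
\]
so that
\begin{equation}\label{grad}
|\partial_B\lambda|\lesssim\|B\|\sum_l|\partial_{B_l}\lambda|.
\end{equation}

\textit{Step 2.} On the range of $P_n$ choose selfadjoint operators with simple spectrum within $n^{-2}$ of $P_nA(k/n)P_n$, $0\le k\le n$. This is possible since the discriminant is a nonzero polynomial on the space of selfadjoint matrices. Let $A_n(t)$ be their piecewise affine interpolation. These families have uniformly bounded norms and Lipschitz constants. When extended by zero, they converge strongly to $A(t)$ for each $t$.

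For almost every $(t,T)$ the matrix $A_n(t)+T$ has simple spectrum. Denote its eigenvalues of nonpositive type by $\lambda_{n,j}(t,T)$. As in Corollary \ref{cor}, Theorem \ref{rankone} bounds the integral of $\sum_j|\partial_{B_l}\lambda_{n,j}|^p$ over any segment in $\mathcal C$ parallel to $B_l$, uniformly in $n$ and $t$. By \eqref{grad} and Fubini's theorem,
\[
\sup_n\int_{\mathcal C}e_n(T)\,dT<\infty,\qquad
e_n(T)=\int_0^1\sum_j|\partial_t\lambda_{n,j}(t,T)|^p\,dt.
\]
By Fatou's lemma $e(T)=\liminf e_n(T)$ is finite for almost every $T$. For such $T$, H\"older's inequality and Lemma \ref{strong} give
\[
\sum_k\frac{\md\bigl(\lambda(A(s_k)+T),\lambda(A(t_k)+T)\bigr)^p}{(t_k-s_k)^{p-1}}\le e(T)
\]
for all nonoverlapping intervals $[s_k,t_k]$. By \eqref{conn} each branch satisfies the same inequality with the bound $(2\kappa)^pe(T)$. This is F.~Riesz's criterion for membership in $W^{1,p}$.
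\end{proof}

\subsection{Arbitrary perturbations}

H\"older continuity holds without any exceptional set.

\begin{theorem}\label{holder}
Let $A$ and $\widetilde A$ be selfadjoint with norms at most $m$. Then
\[
\md\bigl(\lambda(A),\lambda(\widetilde A)\bigr)
\le C(\kappa)\,m^{2\kappa/(2\kappa+1)}\,\|A-\widetilde A\|^{1/(2\kappa+1)}.
\]
\end{theorem}

\begin{proof}
Let $m=1$ and $\delta=\|A-\widetilde A\|$. Let $p$ be the characteristic polynomial of $A|\cL$, and put $P=pp^\#$. Since $p(A)\cL=\{0\}$, the range of $p^\#(A)$ is orthogonal to $\cL$. As $\cL$ is maximal nonpositive, this range is nonnegative. Thus $JP(A)\ge0$; cf.\ \cite{IKL}.

\textit{Step 1.} Put $\|x\|_P=[P(A)x,x]^{1/2}$, and let $y=(A-z)x$ with $|z|\le3$. Taking the imaginary part of $[P(A)y,x]$ gives $|\IM z|\,\|x\|_P\le\|y\|_P\lesssim\|y\|$. Moreover, $\|P(A)x\|\lesssim\|x\|_P$ and $\|P(A)x-P(z)x\|\lesssim\|y\|$. Hence $|P(z)\,\IM z|\,\|x\|\lesssim\|y\|$. The same holds at $\bar z$, so $A-z$ is invertible whenever $P(z)\IM z\ne0$, and
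\begin{equation}\label{res}
\|(A-z)^{-1}\|\lesssim\frac1{|P(z)|\,|\IM z|}.
\end{equation}

\textit{Step 2.} Let $\nu\in\dC^+\cup\dR$ with $|\nu|\le1$, and let $x$ satisfy
\[
\|x\|=1,\quad[x,x]\le0,\quad\|(A-\nu)x\|\le\delta.
\]
Assume that the distance $\rho\le2$ from $\nu$ to the zeros of $p$ is positive. The zeros of $p^\#$ are also at distance at least $\rho$ from $\nu$. It will be shown that
\begin{equation}\label{theta}
\vartheta:=\delta\rho^{-2\kappa-1}\gtrsim1.
\end{equation}
Let $\varepsilon=\varepsilon(\kappa)\le1/8$ be small. If $\IM\nu\ge\varepsilon\rho$, then \eqref{theta} follows from \eqref{res}. Otherwise put
\[
\xi=\RE\nu,\quad U=(A-\xi)/\rho,\quad u_0=(\nu-\xi)/\rho,
\]
so that $|u_0|<\varepsilon$. By \eqref{res}, $\|(U-u)^{-1}\|\lesssim\rho^{-2\kappa}$ for $|u\mp i/2|\le1/4$.

Call $f(u)$ \emph{admissible} if $(1+4u^2)^\kappa f(u)$ is a polynomial of degree at most $2\kappa$ with bounded coefficients. Partial fractions and Cauchy's estimate show that then $\|f(U)\|\lesssim\rho^{-2\kappa}$. The function $f_1(u)=(f(u)-f(u_0))/(u-u_0)$ is again admissible, and therefore
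\begin{equation}\label{adm}
\|f(U)x-f(u_0)x\|=\|f_1(U)(U-u_0)x\|\lesssim\vartheta.
\end{equation}
Now take the admissible function
\[
f(u)=\frac{P(\xi+\rho u)}{P(\xi)(1+4u^2)^\kappa}.
\]
For small $\varepsilon$ one has $|f(u_0)-1|\le1/4$. The operator $H=Jf(U)$ is nonnegative in $\cH$, because $(Hy,y)=\|(1+2iU)^{-\kappa}y\|_P^2/P(\xi)$.

It may be assumed that $\vartheta$ is small. Then \eqref{adm}, applied to $f$ and to $f_1^\#$, gives $\|Hx\|\ge1/2$ and $\|f_1^\#(U)x\|\lesssim1$. Take real parts in the identity
\[
(Hx,x)=f(u_0)[x,x]+[(U-u_0)x,f_1^\#(U)x].
\]
Since $[x,x]\le0$, it follows that $(Hx,x)\lesssim\delta/\rho$. Hence
\[
\tfrac14\le\|Hx\|^2\le\|H\|\,(Hx,x)\lesssim\vartheta,
\]
which is \eqref{theta}.

\textit{Step 3.} Each eigenvalue of nonpositive type of $A+t(\widetilde A-A)$, $0\le t\le1$, has a nonpositive eigenvector. By Step 2 it lies within $O(\delta^{1/(2\kappa+1)})$ of a point of $\lambda(A)$. The branches are continuous in $t$ by Lemma \ref{strong}, so each of them has diameter $\lesssim\delta^{1/(2\kappa+1)}$.
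\end{proof}

\begin{example}
Let $n=2\kappa+1$ and $[x,y]=\sum_kx_k\bar y_{n+1-k}$ on $\dC^n$. This form has $\kappa$ negative squares. The upper triangular nilpotent Jordan block $A$ is selfadjoint, and with $B=[\cdot,e_n]e_n$ one has $\det(z-A-\tau B)=z^n-\tau$. Hence the exponents in Theorems \ref{rankone} and \ref{holder} are optimal.

Along the Lipschitz family $A+t^2\sin(1/t)B$ the eigenvalues have modulus $|t^2\sin(1/t)|^{1/n}$, which is not of bounded variation. So the exceptional set in Theorem \ref{lip} cannot be omitted.
\end{example}

\begin{remark}
Two questions are not settled here. The first is whether the exceptional set in Theorem \ref{lip} is empty for analytic families. The second is the growth in $\kappa$ of the best length bound in Corollary \ref{cor}. The function $z^{2\kappa+1}$ shows that this bound is at least $\pi\kappa$.
\end{remark}

\end{document}
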